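\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage[font={small,it}]{caption}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Constant-Factor and Tight Online Algorithms for\\ Maximin Shares with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indivisible goods arrive one at a time, and each must be given at once to one of $n$ agents with additive valuations. The algorithm is told each agent's maximin share (MMS) in advance, and nothing else about the future. Two recent papers prove that the best deterministic competitive ratio for this problem is $(1+o(1))\ln n$.

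We show that randomization removes the dependence on $n$. For every input fixed in advance, our algorithm gives \emph{all} agents a constant fraction of their maximin shares with probability $0.99$. In every run, it gives all agents an $\Omega(1/\log n)$ fraction.

We also determine the tradeoff between the ratio and the failure probability $\delta$, including the leading constant. As $\Lambda=\min\{n,\ln(2/\delta)\}$ grows, the optimal ratio is $(1+o(1))\ln\Lambda$. In particular, it is $(1+o(1))\ln\ln n$ when $\delta$ is inverse polynomial in $n$.

The algorithm adapts the charging argument for vulnerable agents that Barman, Khan, and Maiti developed for divisible goods, and combines it with a lottery that bids against the agents.
\end{abstract}

\tableofcontents

\section{Introduction}

A food bank cannot hold a donation until it has seen the rest of the month's supply, and a donated package often cannot be split \cite{AAGW15}. Such applications call for online rules that assign indivisible goods and leave every participant with a fair bundle at the end. A standard benchmark for a fair bundle is the \emph{maximin share} \cite{Bud11}: the largest value an agent can secure by dividing all the goods into $n$ bundles and taking the worst one.

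Online, this benchmark is out of reach without some knowledge of the future. For three or more agents, no deterministic algorithm guarantees any positive fraction of it, even if every agent's total value is known \cite{ZBW23}. A natural remedy, long used in machine covering \cite{AE97}, is to announce the benchmark itself. Berlin, Eden, and Feldman \cite{BEF26} and, independently, Chen and Zhu \cite{CZ26} recently studied this model of \emph{MMS advice}. They showed that each agent can be guaranteed a $1/(1+H_n)$ fraction of her share, where $H_n$ is the $n$th harmonic number, and that no deterministic algorithm guarantees more than $1/H_n$.

The impossibility rests on an adversary who watches each assignment and lowers the recipient's value for the next good. In many applications the supply does not react to the allocator's decisions. The appropriate model is then an \emph{oblivious} adversary, who fixes the input before the algorithm makes its random choices. This leaves a basic question: can a randomized algorithm with MMS advice give a constant fraction of the maximin share to all agents simultaneously? The requirement concerns the realized allocation. Fairness in expectation for each agent separately is trivial, since a uniformly random assignment achieves it.

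We answer this question affirmatively, and we determine how the best ratio depends on the permitted failure probability.

\medskip\noindent
{\bf Related Work.}
The closest results are those of \cite{BEF26,CZ26}. To our knowledge, their logarithmic ratio was the best known for this problem, with or without randomization. Chen and Zhu also show that a deterministic algorithm can achieve a constant ratio only by abandoning a constant fraction of the agents. We use three ideas from these two papers: a fixed priority order for goods that satisfy an agent outright, harmonic weights for the remaining goods, and the harmonic adversary.

Constant ratios were known under stronger assumptions, such as identical valuations \cite{AE97} or advice that lists the whole multiset of each agent's values \cite{NPT26}. Chen and Long \cite{CL26} and Cohen, Teh, and Wooldridge \cite{CTW26} study oblivious adversaries without advice, and their positive results for general instances concern notions such as proportionality up to one good. The latter paper shows that, without advice, no positive MMS approximation can be obtained with probability above $5/6$. In the complementary model where the goods are known and the \emph{agents} arrive \cite{KMS25}, Chawla et al.~\cite{CHKMS26} obtain a constant MMS approximation with constant probability. An algorithm in that model chooses a whole bundle at once, whereas ours must assemble bundles from goods it has not yet seen.

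Our main tool comes from the work of Barman, Khan, and Maiti \cite{BKM22} on $p$-mean welfare with divisible goods. They allocate greedily among the \emph{active} agents, namely those still below a threshold. Whatever an active agent loses can then be charged to the gains of the others, and the threshold caps those gains. The charge shows that few agents are \emph{vulnerable}, so these few can be helped cheaply. Their help consists of a fraction of each good, which is unavailable when goods are indivisible. We let the vulnerable agents compete for whole goods, and we use the charge to bound their total weight.

\subsection{Our Results}

An algorithm is \emph{$\rho$-competitive with failure probability $\delta$} if, on every fixed input, with probability at least $1-\delta$ every agent receives at least $1/\rho$ times her maximin share. Write $\rho^*(n,\delta)$ for the infimum of the achievable ratios with $n$ agents and exact MMS advice.

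\medskip\noindent
{\bf Upper Bounds.}
Our algorithm takes an integer parameter $m$, which controls the failure probability.

\begin{theorem}\label{thm:upper}
Let $1\le m\le n$ and $\alpha=1/(H_m+2000)$. Given MMS advice, the online algorithm $\alg(m)$ has the following guarantees on every fixed input.
\begin{enumerate}
\item[(i)] With probability at least $1-2e^{-m/2}$, every agent $j$ receives value at least $\alpha\,\MMS_j$. If $m=n$, this holds with probability one.
\item[(ii)] In every run, every agent $j$ receives value at least $(\alpha/H_n)\,\MMS_j$.
\end{enumerate}
\end{theorem}

We have not tried to optimize the constant $2000$. Choosing $m=\min\{n,11\}$ gives the following.

\begin{corollary}\label{cor:constant}
There is an online algorithm with MMS advice that is $2004$-competitive with probability at least $0.99$, and $O(\log n)$-competitive in every run. In particular, the expected value of the smallest fraction of her share that any agent receives is bounded below by an absolute constant.
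\end{corollary}

\noindent
{\bf Lower Bounds.}
The next theorem shows that an oblivious adversary can force a ratio of about $\ln N$ with a probability that does not depend on $n$.

\begin{theorem}\label{thm:lower}
Let $n\ge N\ge5$. For every randomized online algorithm there is a fixed input, in which each of the $n$ agents has maximin share $1$ and total value $n$, with the following property. With probability at least $\exp(-12N\lceil\ln N\rceil^5)$, some agent receives value at most
\[
\frac{1}{\ln N}\left(1+\frac{15}{\ln N}\right).
\]
This holds even if the algorithm knows the shares, the total values, and the number of goods.
\end{theorem}

The two bounds match, including the leading constant. Table~\ref{tab} lists some special cases.

\begin{theorem}\label{thm:tight}
Let $n\ge2$, $\delta\in[0,1/2]$, and $\Lambda=\min\{n,\ln(2/\delta)\}$, with $\Lambda=n$ when $\delta=0$. Then $\rho^*(n,\delta)\le\ln\Lambda+2003$. If $\Lambda$ exceeds an absolute constant, then also $\rho^*(n,\delta)\ge\ln\Lambda-6\ln\ln\Lambda-16$.
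\end{theorem}

\begin{table}[ht]
\centering
\caption{Competitive ratios with MMS advice as $n\to\infty$. The constants $c>0$ and $\gamma\in(0,1)$ are fixed.}\label{tab}
\begin{tabular}{|l|l|l|}
\hline
Failure probability $\delta$ & Previous upper bound \cite{BEF26,CZ26} & Optimal ratio (Theorem~\ref{thm:tight})\\
\hline
constant & $(1+o(1))\ln n$ & $\Theta(1)$\\
$n^{-c}$ & $(1+o(1))\ln n$ & $(1+o(1))\ln\ln n$\\
$\exp(-n^\gamma)$ & $(1+o(1))\ln n$ & $(\gamma+o(1))\ln n$\\
$0$ & $(1+o(1))\ln n$ & $(1+o(1))\ln n$\\
\hline
\end{tabular}
\end{table}

\section{Notation and Preliminaries}

The agents are $[n]=\{1,\dots,n\}$, and the goods $1,\dots,T$ arrive in this order. The algorithm does not know $T$. When good $t$ arrives, its values $v_j^t\ge0$ are revealed, and it must be assigned irrevocably to one agent. Valuations are additive. The maximin share of agent $j$ is
\[
\MMS_j=\max_{(P_1,\dots,P_n)}\ \min_{k\in[n]}\ \sum_{t\in P_k}v_j^t,
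\]
where the maximum is over partitions of the goods into $n$ bundles. We write $H_k=\sum_{i=1}^k1/i$.

Before the first arrival, the algorithm receives a number $\mu_j\ge0$ for each agent. We call this advice \emph{valid} for $j$ if
\begin{equation}\label{eq:valid}
\sum_{t=1}^T\min\{v_j^t,\mu_j\}\ge n\mu_j.
\end{equation}
Every $\mu_j\le\MMS_j$ is valid, because each bundle of an MMS partition contributes at least $\mu_j$ to the sum. The largest valid number is the truncated proportional share of Babaioff, Ezra, and Feige \cite{BEzF22}. We prove Theorem~\ref{thm:upper} with $\mu_j$ in place of $\MMS_j$, for all agents whose advice is valid. Thus the theorem also covers underestimates and truncated proportional shares, and an overestimate for one agent does not affect the guarantees of the others.

An agent with $\mu_j=0$ needs nothing, and we treat her as inactive from the start. For every other agent, we replace $v_j^t$ by $\min\{v_j^t/\mu_j,1\}$ as the goods arrive. In Sections~\ref{sec:alg} and~\ref{sec:analysis} we therefore have $v_j^t\le1$, and valid advice means $\sum_tv_j^t\ge n$. A bundle of modified value $x$ has true value at least $x\mu_j$.

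We use the Azuma--Hoeffding inequality \cite{Hoe63} in the following form. If $X_1,\dots,X_k\in\{0,1\}$ and each $X_i$ equals $1$ with probability at most $1/2$ conditional on the past, then $\Pr[\sum_iX_i\ge k/2+x]\le\exp(-2x^2/k)$ for all $x\ge0$.

\section{Online Algorithm}\label{sec:alg}

We begin with an informal outline. Suppose that every good that would satisfy some agent outright goes to the highest-indexed such agent. Then agent $j$ can afford to lose about $j$ units of value among the other goods. Protecting all agents to this extent requires weights $1/j$, whose sum is the source of the deterministic ratio $H_n$. However, if $K$ agents are satisfied by the other goods alone, then every agent can afford to lose about $K$ units. An adaptive adversary keeps $K$ at zero.

Against an oblivious adversary, a lottery makes $K$ grow in proportion to a weighted average of the agents' losses. Only agents whose losses are far above this average become vulnerable, and their total weight is small. Harmonic weights are then needed only for the first $m$ agents, whom they protect while the lottery has had too few trials to be reliable.

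We now define $\alg(m)$. Set $\alpha=1/(H_m+2000)$. Agents $1,\dots,m$ are called \emph{anchors}. The algorithm maintains a set $A$ of active agents and, for each agent, a counter $a_j$ that is initially zero.

\medskip\noindent
{\bf Completing goods.}
Good $t$ is \emph{completing} if $a_j+v_j^t\ge\alpha$ for some $j\in A$. It goes to the largest such $j$, who becomes inactive. Every other good is \emph{auctioned}. An auctioned good is worth less than $\alpha$ to every active agent.

\medskip\noindent
{\bf Phases and auctions.}
The algorithm runs in phases, with parameter $\kappa=m,2m,4m,\dots$ in turn. In the phase with parameter $\kappa$, define
\begin{equation}\label{eq:weights}
b_j=\begin{cases}25\kappa j/m&\text{if }j\le m,\\ \kappa^{1/3}\max\{\kappa,j\}^{2/3}&\text{if }j>m,\end{cases}
\qquad\qquad q_j=\frac{\kappa}{4b_j^2}\quad\text{for }j>m.
\end{equation}
Let $\ell_j$ be agent $j$'s total value for the goods auctioned in the current phase while she is active, including the current good. An active non-anchor is \emph{vulnerable} if $\ell_j>b_j/20$.

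In the auction for good $t$, every active anchor and every vulnerable agent bids $v_j^t/b_j$. One more bidder, the \emph{lottery}, bids $y_t/\kappa$, where
\[
y_t=\sum_{j\in A,\ j>m}q_jv_j^t
\]
is the \emph{mass} of the good. The highest bid wins, and ties are broken by a fixed rule. If agent $j$ wins, she receives the good and adds $v_j^t$ to $a_j$. The counters $a_j$ carry over between phases. They stay below $\alpha$, because an auctioned good is not completing.

\medskip\noindent
{\bf The lottery.}
The lottery distributes the goods it wins in a sequence of \emph{trials}. A trial starts by drawing a fresh uniform point $\xi\in[0,2\alpha)$. It then lays consecutive half-open intervals on the line, starting from $0$. For each good $t$ won by the lottery, it appends one interval of length $q_jv_j^t$ for each active non-anchor $j$, in order of index. These intervals have total length $y_t$.

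If $\xi$ lies in the interval of the pair $(t,j)$, then $j$ becomes the trial's \emph{champion}. She receives good $t$ and all later lottery goods of the trial, as long as she is active. A lottery good for which there is no active champion is given to an arbitrary agent. \emph{Lottery goods are never added to the counters $a_j$.}

After each lottery good, the trial is tested as follows. If the goods that the champion has received as champion of this trial are worth at least $\alpha$ to her, the trial \emph{succeeds} and she becomes inactive. Otherwise, if the total mass of the trial's goods is at least $2\alpha$, the trial \emph{fails}. In the remaining case it continues.

A phase ends at its $\kappa$th success. If it finishes $4\kappa$ trials with fewer than $\kappa$ successes, the algorithm \emph{aborts}.

\medskip\noindent
{\bf Fallback.}
After an abort, the algorithm resets all counters $a_j$ to zero and handles the remaining goods with a deterministic rule of the kind used in \cite{BEF26,CZ26}. Completing goods are defined and assigned as before, but with threshold $\alpha/H_n$. Every other good goes to an active agent maximizing $v_j^t/j$ and is added to her counter. If no agent is active, the good is assigned arbitrarily.

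\begin{algorithm}[ht]
\caption{$\alg(m)$}
\begin{algorithmic}[1]
\STATE Set $A=\{j:\mu_j>0\}$, $\kappa=m$, and $a_j=\ell_j=0$ for all $j$. Start a trial.
\FOR{each arriving good $t$}
\IF{$a_j+v_j^t\ge\alpha$ for some $j\in A$}
\STATE Give $t$ to the largest such $j$, and remove $j$ from $A$.
\ELSE
\STATE Add $v_j^t$ to $\ell_j$ for all $j\in A$.
\STATE Each $j\in A$ with $j\le m$ or $\ell_j>b_j/20$ bids $v_j^t/b_j$. The lottery bids $y_t/\kappa$.
\IF{an agent $j$ wins}
\STATE Give $t$ to $j$, and add $v_j^t$ to $a_j$.
\ELSE
\STATE Pass $t$ to the current trial. If the trial succeeds, remove its champion from $A$.
\IF{the phase now has $\kappa$ successes}
\STATE Start a new phase: double $\kappa$, reset all $\ell_j$ to $0$, and start a trial.
\ELSIF{the phase has finished $4\kappa$ trials}
\STATE Abort, and use the fallback for all remaining goods.
\ELSIF{the trial has ended}
\STATE Start a new trial.
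\ENDIF
\ENDIF
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

An agent who becomes inactive holds value at least $\alpha$ if this happens before any abort, and at least $\alpha/H_n$ in any case. Our task is therefore to show that no agent with valid advice stays active to the end, and that aborts are unlikely.

The three lemmas below hold in every run. Let $K$ be the total number of successful trials, and put
\[
s_j=\max\{j,K+1\}.
\]
Let $W_j$ be agent $j$'s total value for all the non-completing goods, including those that arrive during the fallback.

\begin{lemma}\label{lem:allowance}
If agent $j$ has valid advice and is active at the end, then $W_j\ge(1-\alpha)s_j$.
\end{lemma}
\begin{proof}
Each agent receives at most one completing good. Agent $j$ receives none, and neither do the $K$ successful champions. Hence the number of completing goods given to agents above $j$ is at most $\min\{n-j,\,n-1-K\}=n-s_j$. Each of these is worth at most $1$ to $j$.

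A completing good given to an agent below $j$ is worth less than $\alpha$ to $j$, since otherwise $j$ would have had priority for it. There are at most $j-1$ such goods. Validity now gives
\[
n\le\sum_tv_j^t\le(n-s_j)+\alpha(j-1)+W_j.
\]
The claim follows because $j\le s_j$.
\end{proof}

The next lemma records the properties of the weights that we need. We write $b_j(\kappa)$ when the phase matters.

\begin{lemma}\label{lem:weights}
In every phase, $\sum_{j>m}q_j\le1$. Moreover, summing over all phases that were started,
\[
\sum_\kappa b_j(\kappa)\le100s_j\quad\text{if }j\le m,\qquad\text{and}\qquad\sum_\kappa b_j(\kappa)\le10s_j\quad\text{if }j>m.
\]
\end{lemma}
\begin{proof}
At most $\kappa$ indices satisfy $m<j\le\kappa$, and each has $q_j=1/(4\kappa)$. The other non-anchors contribute at most $\frac14\kappa^{1/3}\int_\kappa^\infty x^{-4/3}\,dx=3/4$. This proves the first claim.

Let $\bar\kappa$ be the parameter of the last phase started. The earlier phases had $m+2m+\dots+\bar\kappa/2=\bar\kappa-m$ successes, so $\bar\kappa\le K+m$. For an anchor $j$,
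\[
\sum_\kappa b_j(\kappa)\le\frac{25j}{m}\cdot2\bar\kappa\le\frac{50j}{m}(K+m)\le50(K+j).
\]
For a non-anchor $j$ we have $\max\{\bar\kappa,j\}\le K+j$, and hence $b_j(\bar\kappa/2^r)\le2^{-r/3}(K+j)$. Since $\sum_{r\ge0}2^{-r/3}<5$, the sum over phases is at most $5(K+j)$. Finally, $K+j\le2s_j$.
\end{proof}

We now come to the charging argument. Fix a phase, and let $z_t$ be the winning bid for an auctioned good $t$. Let $Z$ be the sum of the winning bids in the phase. Write $Z=Z_{\rm anc}+Z_{\rm vul}+Z_{\rm lot}$ according to whether the winner is an anchor, a vulnerable agent, or the lottery. The point of the proof is that $Z$ bounds the total weight of the vulnerable agents, and that this weight in turn bounds their contribution to $Z$.

\begin{lemma}\label{lem:charging}
In every phase, $Z\le0.048$ and $Z_{\rm vul}+Z_{\rm lot}\le16\alpha$.
\end{lemma}
\begin{proof}
The goods that agent $j$ wins at auction are worth less than $\alpha$ to her in total. Her winning bids in the phase therefore sum to at most $\alpha/b_j$. For the anchors, this gives
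\[
Z_{\rm anc}\le\sum_{j\le m}\frac{\alpha m}{25\kappa j}\le\frac{\alpha H_m}{25}\le0.04.
\]

By Lemma~\ref{lem:weights}, each auctioned good has mass at most $\alpha$. A trial has mass less than $2\alpha$ before its last good, so its total mass is at most $3\alpha$. The phase contains at most $4\kappa$ trials, counting an unfinished one. Hence
\[
Z_{\rm lot}\le\frac{4\kappa\cdot3\alpha}{\kappa}=12\alpha.
\]

Let $B$ be the set of agents who are vulnerable at some point of the phase, and let $\ell_j$ denote the value of the counter at the end of the phase. Every $j\in B$ has $\ell_j>b_j/20$. Thus
\[
\sum_{j\in B}\frac1{b_j}\le20\sum_{j>m}\frac{\ell_j}{b_j^2}=\frac{80}{\kappa}\sum_{j>m}q_j\ell_j=80\sum_t\frac{y_t}{\kappa}\le80Z.
\]
Here $t$ ranges over the goods auctioned in the phase. The last step holds because the lottery bids $y_t/\kappa$ in every auction, so that $y_t/\kappa\le z_t$. It follows that $Z_{\rm vul}\le\alpha\sum_{j\in B}1/b_j\le80\alpha Z$.

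Since $\alpha<1/2000$, we obtain $Z\le0.04+0.006+0.04Z$, and so $Z\le0.048$. Consequently $Z_{\rm vul}\le4\alpha$, which gives the second claim.
\end{proof}

\section{Competitive Guarantees}\label{sec:analysis}

Section~\ref{sec:everyrun} shows that all agents with valid advice become inactive, whatever the random choices. Section~\ref{sec:abort} bounds the probability of an abort. Only the second part uses the assumption that the input is fixed in advance.

\subsection{Guarantee in Every Run}\label{sec:everyrun}

\begin{lemma}\label{lem:inactive}
Every agent with valid advice is inactive at the end of the run.
\end{lemma}
\begin{proof}
Suppose that agent $j$ has valid advice and stays active throughout. We show that $W_j<(1-\alpha)s_j$, contradicting Lemma~\ref{lem:allowance}.

First consider the fallback, if there is one. When it gives a non-completing good $t$ to agent $i$, we have $v_j^t\le(j/i)v_i^t$. The goods of this kind that $i$ receives are worth less than $\alpha/H_n$ to her in total. The fallback therefore contributes at most
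\[
\sum_{i=1}^n\frac ji\cdot\frac{\alpha}{H_n}=\alpha j\le\alpha s_j
\]
to $W_j$. It remains to bound the value of the auctioned goods.

\medskip\noindent
\emph{Case I: $j$ is not an anchor.} Fix a phase. The goods auctioned before $j$ becomes vulnerable are worth at most $b_j/20$ to her. She bids in every later auction of the phase, so each later good satisfies $v_j^t\le b_jz_t$. By Lemma~\ref{lem:charging}, the phase contributes at most $b_j(1/20+Z)\le0.098\,b_j$. Summing over the phases with Lemma~\ref{lem:weights}, and adding the fallback, gives
\[
W_j\le(0.98+\alpha)s_j<(1-\alpha)s_j.
\]

\noindent
\emph{Case II: $j$ is an anchor.} Now $j$ bids in every auction. If an anchor $i$ wins good $t$, then $v_j^t\le(b_j/b_i)v_i^t=(j/i)v_i^t$, whatever the phase. Over all phases together, the goods that $i$ wins at auction are worth less than $\alpha$ to her. Thus the goods won by anchors contribute at most $\alpha jH_m$.

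Every other auctioned good satisfies $v_j^t\le b_jz_t$. By Lemma~\ref{lem:charging}, these goods contribute at most $b_j(Z_{\rm vul}+Z_{\rm lot})\le16\alpha b_j$ in each phase. By Lemma~\ref{lem:weights}, they contribute at most $1600\alpha s_j$ in total. Adding the fallback gives
\[
W_j\le\alpha(H_m+1601)s_j=(1-399\alpha)s_j<(1-\alpha)s_j.\qedhere
\]
\end{proof}

\subsection{Probability of an Abort}\label{sec:abort}

The goods that reach the lottery depend on which agents are active, and hence on earlier random choices. However, they do not depend on the \emph{current} point $\xi$ until the current trial ends. This is why lottery goods are kept out of the counters $a_j$.

\begin{lemma}\label{lem:trial}
Fix the input. Conditional on the history before a trial starts, the trial fails with probability at most $1/2$.
\end{lemma}
\begin{proof}
Fix that history. Consider the \emph{shadow run}, which continues the algorithm from the start of the trial but omits the test for success. It stops when the trial's mass reaches $2\alpha$ or the input ends.

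In the shadow run, $\xi$ affects only who receives the lottery goods. These assignments do not affect $A$, the counters $a_j$ and $\ell_j$, or $\kappa$. Therefore the active sets, the auction outcomes, and the intervals of the shadow run are all determined by the input and the fixed history. For every value of $\xi$, the real run agrees with the shadow run until the trial ends.

If the input ends before the mass of the shadow run reaches $2\alpha$, the trial cannot fail. Otherwise, the intervals of the shadow run cover $[0,2\alpha)$. For a non-anchor $j$, let $t_1<\dots<t_k$ be the lottery goods of the shadow run that arrive while $j$ is active. Call the interval of $(t_i,j)$ \emph{late} if
\[
v_j^{t_i}+v_j^{t_{i+1}}+\dots+v_j^{t_k}<\alpha.
\]
The late intervals of $j$ correspond to a suffix of this list, so their total length is at most $q_j\alpha$. By Lemma~\ref{lem:weights}, all the late intervals together have length at most $\alpha$.

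Suppose that $\xi$ lies in an interval $(t_i,j)$ that is not late. Then $j$ becomes the champion at good $t_i$ and collects value at least $\alpha$ by good $t_k$. Success is tested before failure, so the real trial succeeds. Hence the trial fails with probability at most $\alpha/(2\alpha)=1/2$.
\end{proof}

\begin{lemma}\label{lem:abort}
On every fixed input, $\alg(m)$ aborts with probability at most $2e^{-m/2}$. If $m=n$, it never aborts.
\end{lemma}
\begin{proof}
Condition on the history up to the start of a phase with parameter $\kappa$. For $1\le i\le4\kappa$, let $X_i$ indicate that the $i$th trial of the phase takes place and fails. An abort in this phase requires $\sum_iX_i\ge3\kappa$. By Lemma~\ref{lem:trial} and the Azuma--Hoeffding inequality, this has probability at most $\exp(-2\kappa^2/(4\kappa))=e^{-\kappa/2}$.

For $m\ge2$, a union bound over the phases gives
\[
\sum_{r\ge0}e^{-2^rm/2}\le\frac{e^{-m/2}}{1-e^{-m/2}}\le2e^{-m/2}.
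\]
For $m=1$ the claimed bound exceeds one. If $m=n$, every good has mass zero, so the first trial never ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:inactive}, every agent $j$ with valid advice ends inactive. She therefore has true value at least $(\alpha/H_n)\mu_j$, and at least $\alpha\mu_j$ if the algorithm does not abort. Lemma~\ref{lem:abort} bounds the probability of an abort. Taking $\mu_j=\MMS_j$ gives both claims.
\end{proof}

Corollary~\ref{cor:constant} follows because $H_{11}<4$ and $2e^{-11/2}<0.01$.

\section{Lower Bounds}

This section proves Theorems~\ref{thm:lower} and~\ref{thm:tight}. We start from the adaptive adversary of \cite{BEF26,CZ26}, in which an agent who has received $c$ goods values the next one in proportion to $1/(1+c)$. The Cauchy--Schwarz step and the closing goods below are theirs.

An oblivious adversary has to guess the algorithm's decisions, and two changes make the guess cheap enough. An opening block of goods reduces the number of relevant agents from $n$ to $N$. In addition, we round the counts $c$ geometrically, so that only polylogarithmically many bits have to be guessed for each relevant agent.

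\subsection{The Hard Distribution}

Fix $n\ge N\ge5$, and set
\[
h=\lceil\ln N\rceil,\qquad\eps=\frac1h,\qquad T_0=N^{h+1},\qquad\eta=\frac{1+\eps}{h\ln^2N},\qquad Q=\lfloor\log_{1+\eps}T_0\rfloor.
\]
Note that $\eta\le\eps$, because $\ln^2N\ge2$.

A \emph{schedule} is a nondecreasing sequence $(k^1,\dots,k^{T_0})$ with entries in $\{0,\dots,Q\}$. It is determined by the number of entries below each of $1,\dots,Q$, so there are at most $(T_0+1)^Q$ schedules. We have $\ln T_0\le2h^2$ and $\ln(1+\eps)\ge\eps/2$. Hence $Q\le4h^3$ and $\ln(T_0+1)\le3h^2$, and the number of schedules is at most $\exp(12h^5)$.

Each agent $i$ independently draws a uniformly random schedule $(k_i^t)_t$. The goods then arrive in three blocks.
\begin{enumerate}
\item There are $n-N$ \emph{opening} goods, each worth $1$ to every agent.
\item There are $T_0$ \emph{middle} goods. The $t$th has \emph{nominal} value $u_i^t=\eta(1+\eps)^{-k_i^t}$ for agent $i$. If her actual values for the earlier middle goods sum to $P$, then her actual value for this one is
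\[
\min\bigl\{u_i^t,\ \lfloor P\rfloor+1-P,\ N-P\bigr\}.
\]
Thus her running total never jumps over an integer and never exceeds $N$. Let $U_i$ and $V_i$ be her nominal and actual totals for the middle block.
\item There are $N$ \emph{closing} goods. The $r$th is worth $\min\{1,\max\{0,N-V_i-(r-1)\}\}$ to agent $i$.
\end{enumerate}

\begin{lemma}\label{lem:instance}
In every such instance, each agent $i$ has total value $n$ and maximin share $1$. If $U_i\ge(1+\eps)j$ for some $j\in[N]$, then she values all closing goods after the first $N-j$ at zero.
\end{lemma}
\begin{proof}
For agent $i$, the middle goods split into $\lfloor V_i\rfloor$ bundles of value exactly $1$ and a remainder of value $V_i-\lfloor V_i\rfloor$. The closing goods include $\lfloor N-V_i\rfloor$ goods of value $1$. If $V_i$ is not an integer, one more closing good brings the remainder to exactly $1$. All other closing goods have value zero. Together with the opening goods, this gives a partition into $n$ bundles of value exactly $1$, which proves the first claim.

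For the second claim, suppose that $V_i<j$. The cap $N$ is then never reached. So a middle good can have actual value below its nominal value only if it brings the running total to an integer. This happens at most $j-1$ times, and each time the difference is at most $\eta\le\eps$. Therefore $U_i<j+(j-1)\eps<(1+\eps)j$. Consequently $U_i\ge(1+\eps)j$ implies $V_i\ge j$, and then the $r$th closing good has value zero for all $r>N-j$.
\end{proof}

\subsection{Lower Bound for a Given Failure Probability}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The shares, the total values, and the number of goods are the same in all instances of the distribution. By averaging over the algorithm's random choices (Yao's principle \cite{Yao77}), it suffices to prove the probability bound for a deterministic algorithm on a random instance.

The opening block is the same in all instances. Hence there is a fixed set $S$ of $N$ agents who receive no opening good. Condition on the schedules of the agents outside $S$. We define one particular schedule for each $i\in S$ by induction on $t$. Let $c_i^t$ be the number of goods that the algorithm gives to $i$ among the first $t-1$ middle goods, and set
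\[
k_i^t=\lfloor\log_{1+\eps}(1+c_i^t)\rfloor.
\]
This is well defined, because the values of the first $t-1$ middle goods depend only on the first $t-1$ entries of the schedules. The resulting sequences are nondecreasing and bounded by $Q$, so they are schedules. The agents in $S$ draw exactly these schedules with probability at least $\exp(-12Nh^5)$. Assume from now on that they do. For $i\in S$ we then have
\begin{equation}\label{eq:nominal}
\frac{\eta}{1+c_i^t}\le u_i^t\le\frac{(1+\eps)\eta}{1+c_i^t}.
\end{equation}

\noindent
\emph{The middle block gives little to each agent of $S$.} By \eqref{eq:nominal}, the $r$th middle good that such an agent receives is worth at most $(1+\eps)\eta/r$ to her. Her total from the block is therefore at most
\begin{equation}\label{eq:gain}
(1+\eps)\eta H_{T_0}\le\frac{(1+\eps)^2\bigl(1+(h+1)\ln N\bigr)}{h\ln^2N}\le\frac{(1+\eps)^4}{\ln N}\le\frac1{\ln N}\left(1+\frac{15}{\ln N}\right).
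\end{equation}

\noindent
\emph{Some agent of $S$ gets nothing from the closing block.} Let $G=\sum_{i\in S}1/U_i$. Since $\sum_{i\in S}c_i^t\le t-1$, inequality \eqref{eq:nominal} gives $\sum_{i\in S}1/u_i^t\le(N+t-1)/\eta$. By Cauchy--Schwarz,
\[
G^2\le\Bigl(\sum_{i\in S}\frac{u_i^t}{U_i^2}\Bigr)\Bigl(\sum_{i\in S}\frac1{u_i^t}\Bigr),
\qquad\text{and so}\qquad
\frac{\eta G^2}{N+t-1}\le\sum_{i\in S}\frac{u_i^t}{U_i^2}.
\]
Sum this over $t=1,\dots,T_0$. The right-hand sides add up to $G$, while $\sum_t1/(N+t-1)\ge\ln(T_0/N)=h\ln N$. Hence
\[
G\le\frac1{\eta h\ln N}=\frac{\ln N}{1+\eps}<\frac{H_N}{1+\eps}.
\]
It follows that, for some $j\in[N]$, the $j$th smallest of the numbers $(U_i)_{i\in S}$ is at least $(1+\eps)j$. Otherwise we would have $G>H_N/(1+\eps)$.

By Lemma~\ref{lem:instance}, at least $N-j+1$ agents of $S$ value no closing good beyond the first $N-j$. One of these agents receives none of those $N-j$ goods. She also has no opening good, so her final value is bounded by \eqref{eq:gain}.
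\end{proof}

\subsection{The Tight Tradeoff}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For the upper bound, run $\alg(m)$ with $m=\min\{n,\lceil2\ln(2/\delta)\rceil\}$, or with $m=n$ if $\delta=0$. By Theorem~\ref{thm:upper}, the failure probability is at most $\delta$. Since $m\le3\Lambda$, the ratio is $H_m+2000\le\ln\Lambda+2003$.

For the lower bound, let $\Lambda$ be sufficiently large and put $N=\lfloor\Lambda/\ln^6\Lambda\rfloor\le n$. Then $\ln N>15$ and
\[
12N\lceil\ln N\rceil^5<\Lambda-\ln2\le\ln(1/\delta).
\]
By Theorem~\ref{thm:lower}, every algorithm has an input on which, with probability greater than $\delta$, some agent with share $1$ receives at most
\[
\frac1{\ln N}\left(1+\frac{15}{\ln N}\right)<\frac1{\ln N-15}.
\]
Thus $\rho^*(n,\delta)\ge\ln N-15\ge\ln\Lambda-6\ln\ln\Lambda-16$.
\end{proof}

\section{Conclusion and Future Work}

When the input is fixed in advance, one number per agent suffices to give all agents a constant fraction of their maximin shares with probability $0.99$. The logarithmic loss of deterministic algorithms is the price of an extremely small failure probability: the optimal ratio grows like $\ln\ln(1/\delta)$ until it reaches $\ln n$.

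Several questions remain. Our constant is large, and it would be valuable to find the best one for a fixed $\delta$. Our algorithm is tuned to $\delta$, and we do not know whether a single algorithm can be optimal for all $\delta$ at once. Finally, the analysis of the lottery uses additivity, and Lemma~\ref{lem:allowance} uses equal entitlements. Submodular valuations and unequal entitlements are natural next cases.

\end{document}
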